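\documentclass[aps,tightlines]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}

\begin{document}

\title{Generation of pure three qubit W states shared by Alice and Bob
from two mode squeezed light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two atoms in Alice's cavity and one atom in Bob's cavity interact with the two
modes of a squeezed vacuum. The resonant version of this scheme [P. J. dos Reis
and S. S. Sharma, arXiv:0807.2490] yields mixed W-like states. We prove that two
constant detunings, related to the coupling $g$ by $\Delta_1\Delta_2=-g^2$, make
the output arbitrarily close to a \emph{pure} W-class state at every finite
squeezing $s$, provided $\Delta_1/g$ avoids a countable set. No measurement,
communication or time dependent control is used. The relation between the
detunings is also necessary. Up to phase gates, the scheme approaches every pure
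state that excitation conserving local interactions can produce. Its negativity
tends to $\tanh 2s$. Its fidelity to the symmetric W state, after phase gates,
tends to $(1+\sqrt2\tanh s)^2/[3(1+\tanh^2s)]$, which is optimal among those
interactions when $\tanh s\geq1/\sqrt8$. At $s=1.2$ this exceeds $0.933$, while
the resonant scheme stays below $0.871$ at all times. With suitably adjusted
detunings, an error $\epsilon$ is reached within a time
$\exp[O(\ln^4(1/\epsilon))]$.
\end{abstract}

\maketitle

\section{Introduction}

Long lived atomic levels store qubits well, but atoms in different laboratories
need a mediator to become entangled. Two mode squeezed light is a natural
choice, since it can be produced on demand. The field has infinitely many
levels, however, and different photon numbers drive an atom at incommensurate
Rabi frequencies. The atoms usually remain entangled with the field, so their
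own state is mixed. Son et al. \cite{son} studied this transfer for one atom in
each cavity. Later work treated several atoms per cavity \cite{serafini}, as
well as detunings and non-Gaussian fields \cite{casagrande}. Dos Reis and Sharma
\cite{reis08} gave two atoms to Alice and one to Bob and obtained mixed W-like
states. A numerical search in the same setup \cite{reis11} found peak
negativities of about $0.70$ for ground state atoms and $0.73$ for an initially
entangled pair, both at $s=0.64$.

Pure qubit states have been obtained from squeezed light with additional
resources. A continuous broadband beam drives one pair \cite{kraus}, or equal
numbers of qubits on the two sides \cite{agusti}, into a pure steady state. A
single copy of the field can be converted optimally into a Bell pair by
measurements and classical communication \cite{fong}.

In this article we keep the resources of Ref. \cite{reis08}: one copy of the
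field, three ground state atoms, and one constant interaction. We only detune
Alice's atoms. For a particular relation between the detunings, her ground state
and one fixed entangled state have the same energy distribution in \emph{every}
excitation sector. We use this to disentangle the three atoms from the field
(Sec. IV). We then show that the scheme is optimal and that the relation is
forced (Sec. V), and we bound the interaction time (Sec. VI).

It is known that equal energy distributions and rationally independent
frequencies allow approximate state transfer. This is the basis of pretty good
state transfer on graphs, where transcendental potentials are a standard device
\cite{kempton,eisenberg}, and of the recent analysis of autonomous state
preparation in Ref. \cite{andrzejewski}, which also uses energy moments as an
obstruction. The new task here is to meet these conditions, with matching
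phases, in infinitely many sectors of one Tavis-Cummings Hamiltonian.

\section{The cavity field}

With $\lambda=\tanh s$ and $s>0$, the field injected into the two cavities is
\begin{equation}
|\Psi_F\rangle=\sum_{n\geq0}c_n|n,n\rangle
=\sum_{k\geq0}c_{2k}\big(|2k,2k\rangle+\lambda|2k+1,2k+1\rangle\big),
\qquad c_n=\frac{\lambda^n}{\cosh s}. \label{field}
\end{equation}
The ratio $\lambda$ is the same for every $k$. Photon parity therefore carries a
pure entangled state, as in the pseudospin description of Ref. \cite{chen}. To
move that state to the atoms, each side must absorb nothing when $n$ is even and
exactly one photon when $n$ is odd. Alice's pair must also end in the same state
for all odd $n$.

We assume perfect injection, except in one remark. If each input beam splitter
transmits a fraction $\eta$ of the intensity, the branch with no lost photon has
amplitudes $c_n\eta^n$. It is the state (\ref{field}) with $\lambda$ replaced by
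$\eta\lambda$, and its probability is
\begin{equation}
P_{0}=\frac{1-\lambda^2}{1-\eta^2\lambda^2}
=\frac{1}{1+(1-\eta^2)\sinh^2s}. \label{loss}
\end{equation}

\section{Atom field interaction}

Let $|0\rangle$ and $|1\rangle$ be the ground and excited atomic states. In the
frame rotating at the cavity frequencies, with $\hbar=1$, the Tavis-Cummings
Hamiltonians \cite{tavis} are
\begin{align}
\hat H_A&=\sum_{i=1,2}\left[\Delta_i\hat\sigma_+^i\hat\sigma_-^i
+g_i(\hat\sigma_+^i\hat a+\hat\sigma_-^i\hat a^\dagger)\right], \label{HA}\\
\hat H_B&=\Delta_B\hat\sigma_+\hat\sigma_-
+g(\hat\sigma_+\hat b+\hat\sigma_-\hat b^\dagger).
\end{align}
We measure frequencies in units of $g$ and write $\tau=gt$. Our choice is
\begin{equation}
g_1=g_2=1,\qquad \Delta_1=z,\qquad \Delta_2=-1/z,\qquad z>0. \label{choice}
\end{equation}
Put $h=(z-1/z)/2$ and assume $h\neq0$. Bob's atom is resonant, $\Delta_B=0$,
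until Sec. VI.

In the basis $|00,n\rangle$, $|10,n-1\rangle$, $|01,n-1\rangle$,
$|11,n-2\rangle$, Alice's Hamiltonian is
\begin{equation}
H_n=\begin{pmatrix}
0&\sqrt n&\sqrt n&0\\
\sqrt n&z&0&\sqrt{n-1}\\
\sqrt n&0&-1/z&\sqrt{n-1}\\
0&\sqrt{n-1}&\sqrt{n-1}&2h
\end{pmatrix}.
\end{equation}
For $n=1$ the last row and column are absent. The sector dimensions are thus
$d_1=3$ and $d_n=4$ for $n\geq2$, and the traces are $2h$ and $4h$,
respectively. The vacuum $|00,0\rangle$ has energy zero. Writing $E=x+h$, the
characteristic polynomial of the $4\times4$ matrix is
\begin{align}
P_n(x)&=(x^2-h^2)(x^2-h^2-1)-2x[(2n-1)x-h]\notag\\
&=(x+h)^2[(x-h)^2+1]-4nx^2. \label{char}
\end{align}
For $n=1$ the simple root $x=h$ belongs to the absent level and is discarded.
Since $P_n(0)=h^2(h^2+1)$, $P_n(-h)=-4nh^2$ and $P_n(h)=4(1-n)h^2$, no
remaining root equals $0$ or $\pm h$.

\subsection{Equal energy distributions}

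Substitution shows that an unnormalized eigenvector with energy $E$ is
\begin{equation}
|e\rangle=\left(\frac{2\sqrt n\,x}{x+h},\ E+\frac1z,\ E-z,\
\frac{2\sqrt{n-1}\,x}{x-h}\right)^T.
\end{equation}
The eigenvalues $E_{n,j}=x_{n,j}+h$ are simple, as shown in the next
subsection, so these vectors form an orthogonal basis. Define the entangled
state
\begin{equation}
|w\rangle=\frac{|10\rangle+iz|01\rangle}{1+iz}.
\end{equation}
The identity $E+1/z-iz(E-z)=(1-iz)(x-h+i)$ gives
$\langle w,n-1|e\rangle=x-h+i$. Consequently
\begin{equation}
f_{n,j}\equiv\frac{\langle e_{n,j}|w,n-1\rangle}{\langle e_{n,j}|00,n\rangle}
=\frac{(x_{n,j}-h-i)(x_{n,j}+h)}{2\sqrt n\,x_{n,j}},
\qquad |f_{n,j}|=1. \label{ratio}
\end{equation}
The last equality is exactly the eigenvalue equation $P_n(x_{n,j})=0$. Thus
$|00,n\rangle$ and $|w,n-1\rangle$ differ only by phases in the energy basis,
and $|w\rangle$ does not depend on $n$.

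We also need the product of these phases. For $n\geq2$,
\begin{equation}
\prod_jf_{n,j}=\frac{P_n(h+i)P_n(-h)}{16n^2P_n(0)}=\frac{h+i}{h-i}\equiv D.
\label{product}
\end{equation}
For $n=1$ the discarded root would contribute the factor $-i$, so
$\prod_jf_{1,j}=iD$.

\subsection{Independence of the frequencies}

The trace fixes one eigenvalue in each sector. We show that there is no other
linear relation.

Set $x=hy$, $Z=h^2$ and $m=4n-1$. The eigenvalue equation becomes $T_n(y)=Z$,
where
\begin{equation}
T_n(y)=\frac{my^2-2y-1}{(y^2-1)^2},\qquad
T_n'(y)=-\frac{2C_m(y)}{(y^2-1)^3},\qquad
C_m(y)=my^3-3y^2+(m-2)y-1.
\end{equation}
The rational function $T_n$ has degree $d_n$. It has a simple critical point at
$y=\infty$, with value $0$. Its other critical points with finite value are the
zeros of $C_m$, omitting $y=1$ when $m=3$. At such a zero,
\begin{equation}
m=\frac{3y^2+2y+1}{y(y^2+1)},\qquad T_n(y)=\frac1{R(y)},\qquad
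R(y)=(y-1)(y^2+1). \label{crit}
\end{equation}
For $n=1$ these points are $\pm i/\sqrt3$. For $n\geq2$ we have $C_m'>0$ on the
real line and $C_m(1/m)<0<C_m(1)$. There is then one real zero
$y_m\in(1/m,1)$ and one nonreal conjugate pair. By Eq. (\ref{crit}), $y_m$
determines $m$. Since $R$ is strictly increasing, the critical values
$Z_n=1/R(y_m)$ are negative and pairwise distinct.

A nonreal zero $y_*$ of $C_m$ has a nonreal critical value. Otherwise $y_*$
would be a zero of the real polynomial
\begin{equation}
C_m(y)-m[R(y)-R(y_*)]=(m-3)y^2-2y+\text{const}.
\end{equation}
This is impossible for $m=3$. For $m\geq7$ it gives
$\operatorname{Re}y_*=1/(m-3)$. The three zeros of $C_m$ sum to $3/m$, so
$y_m=3/m-2/(m-3)<1/m$, a contradiction.

Three facts follow. No $Z>0$ is a critical value, so the eigenvalues are simple
and analytic for real $h\neq0$. The value $Z_n$ is critical for $T_n$ and for no
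other sector. Finally, each finite critical value of $T_n$ has just one critical
point, which is simple, so a small loop around it exchanges two branches
$y_{n,j}(Z)$. Such loops generate the monodromy group of $T_n$, which is
transitive because $T_n$ is a rational function. A transitive group generated by
transpositions is the full symmetric group.

Suppose now that a finite relation with complex coefficients,
\begin{equation}
\sum_{n,j}\gamma_{n,j}E_{n,j}(h)+\gamma h+\gamma'=0,\qquad\gamma_{n,d_n}=0,
\label{relation}
\end{equation}
holds on an interval of $h$. Insert $E_{n,j}=\sqrt Z(1+y_{n,j})$ and fix
$n\geq2$. Continue the relation along a path to a point near $Z_n$, once around
$Z_n$, and back along the same path. This leaves $\sqrt Z$ and all other sectors
unchanged. Because the monodromy group is symmetric, the path can be chosen to
exchange any two given branches $j,k$ of sector $n$. Subtracting the two
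relations gives $(\gamma_{n,j}-\gamma_{n,k})(E_{n,j}-E_{n,k})=0$. Hence all
$\gamma_{n,j}$ with $n\geq2$ vanish. A loop around a nonreal critical value of
$T_1$ then removes sector one, and $\gamma=\gamma'=0$ follows. We have proved:

\emph{(A) The functions $1$, $h$ and $E_{n,j}(h)$, with $n\geq1$ and $j<d_n$,
are linearly independent over $\mathbb C$.}

If the coefficients in Eq. (\ref{relation}) are algebraic and not all zero, its
left side is a nonzero algebraic function over $\overline{\mathbb Q}(h)$. It can
vanish only at zeros of the constant term of its minimal polynomial, cleared of
denominators, and these are algebraic numbers. The square roots of the
squarefree positive integers are algebraic and rationally independent
\cite{besicovitch}. Letting $\gamma'$ be an integer combination of them, we
obtain:

\emph{(B) For transcendental $z$, the numbers $h$, $E_{n,j}$ $(n\geq1,\ j<d_n)$
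and $\sqrt r$ $(r\geq1$ squarefree$)$ are linearly independent over
$\mathbb Q$.}

\section{Three qubit state operator}

The atoms start in $|00\rangle|0\rangle$. Their state
$\hat\rho^{A_1A_2B}(\tau)$ is obtained by evolving with $\hat H_A+\hat H_B$ and
tracing out both modes. Fix a transcendental $z$, for example $z=\pi/3$.

Kronecker's theorem \cite{hardy} states that, for rationally independent real
numbers $\omega_1,\dots,\omega_d$, the points
$(e^{-i\omega_1\tau},\dots,e^{-i\omega_d\tau})$ with $\tau>0$ are dense in the
torus. Apply it to longer and longer finite parts of the list in (B). We obtain
a sequence of times $\tau_k$ along which all the corresponding phases converge
to any values we prescribe.

Bob's evolution is
\begin{equation}
|0,n\rangle\mapsto\cos(\tau\sqrt n)|0,n\rangle
-i\sin(\tau\sqrt n)|1,n-1\rangle .
\end{equation}
Prescribe $\tau_k\sqrt r\to r\pi/2$ modulo $2\pi$. If $n=l^2r$, then
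$\tau_k\sqrt n\to lr\pi/2$, and $lr$ has the same parity as $n$. In the limit,
\begin{equation}
|0,n\rangle\mapsto\varepsilon_n|0,n\rangle\quad(n\text{ even}),\qquad
|0,n\rangle\mapsto-i\varepsilon_n|1,n-1\rangle\quad(n\text{ odd}), \label{bob}
\end{equation}
with signs $\varepsilon_n=\pm1$ and $\varepsilon_0=\varepsilon_1=1$.

On Alice's side, choose phases $\chi$, $\zeta$ and $\alpha$ such that
\begin{equation}
e^{4i\chi}D=1,\qquad\zeta=ie^{-i\chi},\qquad e^{4i\alpha}=\zeta^2.
\end{equation}
Prescribe $e^{-2ih\tau_k}\to\zeta$ and, for $j<d_n$,
\begin{equation}
e^{-iE_{n,j}\tau_k}\to
\begin{cases}
e^{i\chi}f_{1,j},&n=1,\\
\varepsilon_ne^{i\alpha},&n\geq2\text{ even},\\
\varepsilon_ne^{i(\alpha+\chi)}f_{n,j},&n\geq3\text{ odd}.
\end{cases} \label{phases}
\end{equation}
We check that Eq. (\ref{phases}) then holds for $j=d_n$ too. By the trace, the
product of the left sides over all $j$ tends to $\zeta$ for $n=1$ and to
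$\zeta^2$ for $n\geq2$. By Eq. (\ref{product}), the products of the right sides
in the three cases are $iDe^{3i\chi}=\zeta$, $e^{4i\alpha}=\zeta^2$ and
$De^{4i(\alpha+\chi)}=\zeta^2$, as required.

By Eq. (\ref{ratio}), the limiting evolution leaves $|00,n\rangle$ unchanged for
even $n$ and sends it to $|w,n-1\rangle$ for odd $n$, with the prefactors in
Eq. (\ref{phases}). The signs $\varepsilon_n$ cancel against those of
Eq. (\ref{bob}). Since $\sum c_n^2=1$, convergence in each sector implies
convergence of the whole state vector. With $e^{i\phi}=-ie^{i\chi}$, its limit
is
\begin{equation}
\Big(|00\rangle|0\rangle+\lambda e^{i\phi}|w\rangle|1\rangle\Big)\otimes
\Big(c_0|0,0\rangle+e^{i\alpha}\sum_{k\geq1}c_{2k}|2k,2k\rangle\Big).
\end{equation}
The atoms and the field have factorized. This is our main result.

\emph{Result 1. For the couplings and detunings (\ref{choice}) with
transcendental $z$, and $\Delta_B=0$, there is a sequence of times $\tau_k$ such
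that, for every $s>0$,
$\hat\rho^{A_1A_2B}(\tau_k)\to|\psi_\lambda\rangle\langle\psi_\lambda|$, where}
\begin{equation}
|\psi_\lambda\rangle=\frac{1}{\sqrt{1+\lambda^2}}\left[|00\rangle|0\rangle
+\lambda e^{i\phi}\,\frac{|10\rangle+iz|01\rangle}{1+iz}\,|1\rangle\right],
\qquad e^{4i\phi}=\frac{h-i}{h+i}. \label{psi}
\end{equation}

After relabelling Bob's two levels, this is a W-class state \cite{dur} with
three nonzero amplitudes. As $s\to\infty$ and $z\to1$ it tends, up to phases, to
$(|100\rangle+|010\rangle+\sqrt2|001\rangle)/2$, which supports perfect
teleportation and dense coding \cite{agrawal}. The global negativity of
$|\psi_\lambda\rangle$ with respect to $B$, normalized as in
Refs. \cite{reis08,reis11}, is
\begin{equation}
N_G^B=\frac{2\lambda}{1+\lambda^2}=\tanh2s.
\end{equation}
This equals $0.856$ at $s=0.64$ and $0.984$ at $s=1.2$. With imperfect injection
the same times work for the lossless branch, so the limiting fidelity to
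$|\psi_{\eta\lambda}\rangle$ is at least $P_0$ of Eq. (\ref{loss}).

\section{Fidelity of generating three qubit entangled states}

We now compare the scheme with all \emph{excitation conserving local
interactions}. By this we mean that each party applies a unitary that commutes
with the total number of excitations in its atoms, its mode and any initially
unexcited ancillas. Time dependent couplings and detunings, Kerr terms and
direct exchange between Alice's atoms are all allowed. The initial atomic and
field states are as before.

\subsection{Optimal fidelity}

Take a normalized target $\mu|00\rangle|0\rangle+\nu|v\rangle|1\rangle$, with
$\mu,\nu\geq0$ and $|v\rangle=v_1|10\rangle+v_2|01\rangle$ a unit vector. The
local unitaries act as
\begin{equation}
|00,n\rangle\mapsto|00\rangle|A_n\rangle+|v\rangle|A_n'\rangle+\cdots,\qquad
|0,n\rangle\mapsto|0\rangle|B_n\rangle+|1\rangle|B_n'\rangle,
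\end{equation}
where the dots involve atomic states orthogonal to $|00\rangle$ and
$|v\rangle$. Unprimed vectors hold $n$ excitations and primed vectors hold
$n-1$. Let $k_n=\|A_n\|\|B_n\|$ and $l_n=\|A_n'\|\|B_n'\|$. Then $l_0=0$, and
$k_n+l_n\leq1$ by the Cauchy-Schwarz inequality. Project the atoms on the target
and group the terms by the number of excitations left behind. Different groups
are orthogonal, so the fidelity obeys
\begin{equation}
F\leq\sum_{n\geq0}(\mu c_nk_n+\nu c_{n+1}l_{n+1})^2. \label{overlap}
\end{equation}
Regard each $(k_n,l_n)$ as the mean of a random vector with values $(1,0)$,
$(0,1)$ and $(0,0)$. By convexity, the sum is at most its average over these
random vectors. In any realization, each index $n$ contributes to at most one
term. A term with a single index equals $\mu^2c_n^2$ or $\nu^2c_n^2$. A term
with two indices equals $F_*(c_n^2+c_{n+1}^2)$, with $F_*$ as below. Since
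$\sum c_n^2=1$,
\begin{equation}
F\leq\max\{\mu^2,\nu^2,F_*\},\qquad
F_*=\frac{(\mu+\nu\lambda)^2}{1+\lambda^2}. \label{bound}
\end{equation}

This bound determines the pure outputs. The two sides always hold equal total
numbers of excitations. Every output therefore commutes with the difference
between Alice's and Bob's atomic excitation numbers. It also has weight at least
$c_0^2$ on $|00\rangle|0\rangle$. A pure limit of outputs thus has the form of
our target, with $\mu>0$. If $\nu>0$, then $F=1$ in Eq. (\ref{bound}) forces
$F_*=1$, that is, $\nu=\lambda\mu$. In Eq. (\ref{psi}) the weight
$|v_1|^2=1/(1+z^2)$ takes a dense set of values in $[0,1]$. The phases can be
adjusted by single qubit phase gates, which conserve excitations.

The target used in Ref. \cite{reis08} is the symmetric W state
$|W_1\rangle=(|000\rangle+|101\rangle+|011\rangle)/\sqrt3$, for which
$\mu^2=1/3$. Here $F_*\geq\nu^2=2/3$ exactly when $\lambda\geq1/\sqrt8$. The
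state (\ref{psi}), with its phases corrected, has fidelity $F_*$ in the limit
$z\to1$. We conclude:

\emph{Result 2. The only entangled pure states that excitation conserving local
interactions can approach are
$(|00\rangle|0\rangle+\lambda|v\rangle|1\rangle)/\sqrt{1+\lambda^2}$. Up to
phase gates, the scheme of Result 1 approaches all of them. For
$\tanh s\geq1/\sqrt8$ it also approaches the largest fidelity to $|W_1\rangle$
allowed to such interactions,}
\begin{equation}
F_{\rm opt}(W_1)=\frac{(1+\sqrt2\tanh s)^2}{3(1+\tanh^2s)}. \label{opt}
\end{equation}

\subsection{Comparison with the resonant scheme}

For $g_1=g_2=1$ and zero detunings, Alice's one-excitation amplitude has modulus
$\beta_n|\sin(\tau\sqrt{4n-2})|$, where $\beta_n^2=n/(2n-1)$ \cite{reis08}.
Hence $k_n\leq|\cos\tau\sqrt n|$ and $l_n\leq\beta_n|\sin\tau\sqrt n|$. By the
Cauchy-Schwarz inequality, term $n$ of Eq. (\ref{overlap}) is at most
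\begin{equation}
(\mu^2+\nu^2\beta_{n+1}^2)
\left[c_n^2\cos^2(\tau\sqrt n)+c_{n+1}^2\sin^2(\tau\sqrt{n+1})\right].
\end{equation}
The $\beta_n$ decrease from $\beta_1=1$, so
$F\leq c_0^2+\sum_{n\geq1}c_n^2(\mu^2+\nu^2\beta_n^2)$. Using
$\sum_{n\geq1}\lambda^{2n}/(2n-1)=\lambda s$, we find, at all times and after
any phase gates,
\begin{equation}
F_{\rm res}(W_1)\leq\frac23+\frac{1+s\tanh s}{3\cosh^2s}. \label{res}
\end{equation}
At $s=1.2$, the value chosen in Ref. \cite{reis08}, Eq. (\ref{res}) is below
$0.871$ and Eq. (\ref{opt}) is above $0.933$. As $s\to\infty$ they tend to $2/3$
and $(3+2\sqrt2)/6\approx0.971$. The improvement is therefore not just a matter
of waiting longer.

We also note a correction. The resonant state is supported on Alice's triplet
and Bob's qubit, a $3\times2$ system, where a positive partial transpose implies
separability \cite{horodecki}. When $N_G^B=0$, qubit $B$ is separable from
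$A_1A_2$, and the bound entanglement reported for this cut in
Ref. \cite{reis08} is absent. The pure state decomposition used there gives only
an upper bound on the convex roof negativity.

\subsection{Necessity of the detuning condition}

Let $\hat H_A$ be any fixed Hamiltonian (\ref{HA}) with $g_1,g_2>0$, and let Bob
use any excitation conserving interactions. Suppose the outputs approach a pure
state of Result 2 with $p=|v_1|^2>0$ and $q=|v_2|^2>0$. Along a subsequence all
$k_n$ and $l_n$ converge. By dominated convergence their limits make the sum in
Eq. (\ref{overlap}) equal to one. Since $\mu^2,\nu^2<1$, almost every
realization of the random vectors must use every index in a two-index term. The
only such pairing is $(0,1),(2,3),\dots$, so $l_n\to1$ for odd $n$.

Thus $|00,n\rangle$ evolves arbitrarily close to $|v,n-1\rangle$, up to a phase,
and the two states have equal energy moments for $n=1$ and $n=3$. The first
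three moments of $|00,n\rangle$ are $0$, $n(g_1^2+g_2^2)$ and
$n(g_1^2\Delta_1+g_2^2\Delta_2)$. With $G=pg_2^2+qg_1^2$ and
$\kappa=\operatorname{Re}(v_1^*v_2)$, the first two moments of $|v,n-1\rangle$
are
\begin{equation}
p\Delta_1+q\Delta_2,\qquad
p\Delta_1^2+q\Delta_2^2-G+n(g_1^2+g_2^2)+(4n-2)g_1g_2\kappa .
\end{equation}
Matching them at two values of $n$ gives
\begin{equation}
p\Delta_1+q\Delta_2=0,\qquad\kappa=0,\qquad p\Delta_1^2+q\Delta_2^2=G.
\label{moments}
\end{equation}
For $\kappa=0$ the third moment is
\begin{equation}
p\Delta_1^3+q\Delta_2^3+(n-1)(\Delta_1+\Delta_2)G
+2n(pg_1^2\Delta_1+qg_2^2\Delta_2)+2(n-1)(pg_2^2\Delta_1+qg_1^2\Delta_2).
\end{equation}
Its part independent of $n$ must vanish. Equation (\ref{moments}) gives
$p\Delta_1^3+q\Delta_2^3=(\Delta_1+\Delta_2)G$, so this condition reduces to
$p\Delta_1(g_2^2-g_1^2)=0$. Since $G>0$, Eq. (\ref{moments}) excludes
$\Delta_1=0$, and hence $g_1=g_2$. Finally,
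$p\Delta_1+q\Delta_2=0$ implies $p\Delta_1^2+q\Delta_2^2=-\Delta_1\Delta_2$.

\emph{Result 3. A fixed Hamiltonian (\ref{HA}) can yield a pure state with
genuine three qubit entanglement, even as a limit, only if $g_1=g_2$ and
$\Delta_1\Delta_2=-g_1^2$.}

\section{Time scale of the entanglement dynamics}

Kronecker's theorem gives no waiting time. We obtain one by letting the
detunings depend on the desired accuracy. The argument uses a Wronskian to find
a Diophantine point on a curve, an idea that goes back to Pyartli
\cite{pyartli}, followed by a standard quantitative form of Kronecker's theorem
(see Ref. \cite{gonek}).

Fix a desired value $\bar h$ of $h$, possibly zero, and let $0<\epsilon<1/2$.
Put
\begin{equation}
K=\lceil2\cosh^2s\,\ln(1/\epsilon)\rceil,\qquad L=K/\epsilon,\qquad d=4K+1.
\end{equation}
Since $\lambda^K\leq\epsilon$, the sectors $n>K$ contribute only $O(\epsilon)$
to the state vector. All implied constants below depend on $\bar h$ alone.

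\emph{Choice of frequencies.} Let $\Gamma$ be the set of multiples of $1/N$
within $\epsilon/8$ of $\bar h$, where $N=\lceil C_0d^2/\epsilon\rceil$ and
$C_0$ is a large constant. Alice's first $K$ sectors have at most $6K+1$
singular points in the $h$ plane, including $0$. Choose $h_*\in\Gamma$ different
from all their real parts. Set $u=h-h_*$ and $\Delta_B=2u$. Bob's eigenvalues
are then $u\pm\Omega_n$, with $\Omega_n=\sqrt{n+u^2}$. Let
$\boldsymbol\omega(h)$ be the list of the $d$ functions
\begin{equation}
h,\qquad u,\qquad E_{n,j}\ \ (n\leq K,\ j<d_n),\qquad\Omega_n\ \ (n\leq K).
\end{equation}
They are linearly independent. Indeed, only $\Omega_n$ branches at
$h_*+i\sqrt n$, so it cannot occur in a relation. Statement (A) and $h_*\neq0$
deal with the rest. Their Wronskian $\mathcal W(h)$ is therefore not identically
zero.

\emph{A lower bound on the Wronskian.} Each $E_{n,j}$ or $\Omega_n$ is a root
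$\omega$ of a polynomial $Q(\omega,h)$ that is monic in $\omega$, has total
degree at most four, and has coefficients of size $O(K)$ in $N^{-2}\mathbb Z$.
Differentiate implicitly, and multiply numerator and denominator by the values
of $\partial_\omega Q$ at the other roots. For $k\geq1$ this writes
$\omega^{(k)}$ as a polynomial in $h$ and the roots of $Q$, divided by
$(\operatorname{disc}Q)^{2k-1}$. The numerator has degree $O(k)$ and
coefficients in $N^{-O(k)}\mathbb Z$.

Permuting the roots of any $Q$ changes $\boldsymbol\omega$ by an integer matrix
of determinant $\pm1$, because of the trace relations. Hence $\mathcal W^2$ is a
rational function of $h$ with rational coefficients. The roots grow like
$O(|h|)$ at infinity, so after clearing discriminants $\mathcal W^2$ becomes a
polynomial of degree $O(d^2)$. For large $C_0$ there is thus a nonzero
$h_0\in\Gamma$ with $\mathcal W(h_0)\neq0$.

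At $h_0$, every root multiplied by $N$ is an algebraic integer. Every
discriminant is a nonzero rational number with numerator and denominator
$L^{O(1)}$. Each column of the Wronskian is therefore made integral by a
positive integer of size $L^{O(d)}$. A nonzero algebraic integer with rational
square has modulus at least one, so
\begin{equation}
|\mathcal W(h_0)|\geq L^{-O(d^2)}. \label{wronskian}
\end{equation}
The discriminants also have no zero within a distance $L^{-O(1)}$ of $h_0$.
Cauchy's estimates then bound the Taylor coefficients of order $k$ of
$\boldsymbol\omega$ by $L^{O(k+1)}$. Together with Eq. (\ref{wronskian}), this
shows that the $d\times d$ matrix of Taylor coefficients of orders
$0,\dots,d-1$ has an inverse of norm $L^{O(d^2)}$.

\emph{Avoiding near resonances.} Let
$M=\lceil C_1d\epsilon^{-2}\ln(d/\epsilon)\rceil$, with $C_1$ a large constant.
For each nonzero integer vector $\mathbf j$ with entries in $[-M,M]$, Taylor's
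formula gives, for $0\leq\xi\leq1$ and $\ell$ below half the radius above,
\begin{equation}
\mathbf j\cdot\boldsymbol\omega(h_0+\ell\xi)=\Pi_{\mathbf j}(\xi)+\mathcal R,
\qquad|\mathcal R|\leq L^{O(d)}\ell^d.
\end{equation}
Here $\Pi_{\mathbf j}$ is a polynomial of degree less than $d$, with some
coefficient of modulus at least $L^{-O(d^2)}\ell^{d-1}$. Together these
polynomials have at most $d(2M+1)^d$ roots. Some $\xi\in[0,1]$ therefore has
distance at least $\varrho=[4d(2M+1)^d]^{-1}$ from all of them. For each root
$\xi_i$ we then have $|\xi-\xi_i|\geq\frac\varrho2\max(1,|\xi_i|)$. The largest
coefficient of a polynomial of degree less than $d$ is at most $2^d$ times its
leading coefficient times $\prod_i\max(1,|\xi_i|)$, in modulus. It follows that
\begin{equation}
|\Pi_{\mathbf j}(\xi)|\geq(\varrho/4)^dL^{-O(d^2)}\ell^{d-1}
=L^{-O(d^2)}\ell^{d-1}.
\end{equation}
Take $\ell=L^{-C_2d^2}$, with $C_2$ large enough that $|\mathcal R|$ is at most
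half of this bound and $\ell\leq\epsilon/8$. At the single point
$h=h_0+\ell\xi\neq0$ we obtain, for all these $\mathbf j$,
\begin{equation}
|\mathbf j\cdot\boldsymbol\omega(h)|\geq\delta=L^{-O(d^3)}. \label{gap}
\end{equation}

\emph{Reaching the phases.} Given target angles $\vartheta_1,\dots,\vartheta_d$,
consider
\begin{equation}
\Phi(\tau)=\prod_{i=1}^d\cos^{2M}\frac{\omega_i\tau-\vartheta_i}{2}.
\end{equation}
Its Fourier coefficients have total modulus one, and its constant term is at
least $(2M+1)^{-d}$. By Eq. (\ref{gap}), its average over $[0,T]$ is at least
$(2M+1)^{-d}-2/(\delta T)$. For $T=4(2M+1)^d/\delta$ this equals
$\frac12(2M+1)^{-d}$. If some angle misses its target by more than $\epsilon$
modulo $2\pi$, then $\Phi(\tau)\leq e^{-M\epsilon^2/4}$, which is smaller for
large $C_1$. Hence at some $\tau\leq T=L^{O(d^3)}$ all angles are within
$\epsilon$ of their targets.

Choose the targets $u\tau=0$ and $\Omega_n\tau=n\pi/2$. Since $|u|<\epsilon$,
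Eq. (\ref{bob}) holds with error $O(\epsilon)$ for $n\leq K$, with the signs
that these targets produce. Choose Alice's targets as in Sec. IV, using those
signs. The state vector is then within $O(\epsilon)$ of the factorized limit.

\emph{Result 4. For every $s>0$ and $0<\epsilon<1/2$ there are constant
detunings of the form (\ref{choice}), with $|h-\bar h|\leq\epsilon$, a detuning
$|\Delta_B|\leq\epsilon$, and a time}
\begin{equation}
\tau\leq\exp\left[O\left(K^3\ln(K/\epsilon)\right)\right]
\end{equation}
\emph{at which
$\langle\psi_\lambda|\hat\rho^{A_1A_2B}(\tau)|\psi_\lambda\rangle
\geq1-O(\epsilon^2)$. At fixed squeezing the bound is
$\exp[O(\ln^4(1/\epsilon))]$.}

\section{Conclusions}

The mixedness of the three atom state in the resonant scheme is not an
unavoidable cost of using squeezed light. With equal couplings and
$\Delta_1\Delta_2=-g^2$, one constant interaction transfers the parity
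entanglement of the field to three atoms and leaves them arbitrarily close to a
pure W-class state, at any finite squeezing. No constant two atom
Tavis-Cummings Hamiltonian outside this family can do so. Time dependent
control that conserves excitations gives no further pure states and, for
$\tanh s\geq1/\sqrt8$, no better fidelity to $|W_1\rangle$.

These results concern the ideal model, without decay during the interaction and
within the rotating wave approximation. Purity is approached rather than
attained at a finite time. The proven time bound is quasi-polynomial in
$1/\epsilon$, but it lies far beyond laboratory coherence times, and the
construction requires frequencies accurate to order $\epsilon/\tau$. We do not
claim that this bound is tight. The best fidelity of the detuned scheme within a
few Rabi periods remains to be determined.

\end{document}
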